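\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=11mm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title[Sum rules for SRB measures]{Periodic orbit sum rules for SRB measures\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
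We prove the Grebogi--Ott--Yorke formula and the Hannay--Ozorio de Almeida sum rule for every ergodic hyperbolic SRB measure $\mu$ of a $C^2$ diffeomorphism. The sum runs over the periodic orbits whose orbit measure and sum of positive exponents lie in a fixed small neighborhood of those of $\mu$. If $\mu$ is mixing, it converges to $\mu$ with no normalization. Around a hyperbolic measure that is not SRB it tends to zero. No rate of mixing, domination or symbolic model is assumed. We deduce a periodic orbit formula for the number of hyperbolic SRB measures, and a sum rule for the standard map at all large parameters. An example shows that the condition on the exponents cannot be replaced by a uniform bound away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic orbits and SRB measures}

A Sinai--Ruelle--Bowen (SRB) measure describes the statistics of a set of orbits of positive volume. Periodic saddles form a countable set, but they can be computed. On a mixing Axiom~A attractor they determine the SRB measure $\mu$:
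\begin{equation}\label{eq:classical}
 \sum_{f^np=p}\frac{\delta_p}{|\det(I-df^n_p)|}\longrightarrow\mu .
\end{equation}
This follows from the thermodynamic formalism \cite{Bowen}; see \cite{Parry} for flows. The sum is not normalized, so \eqref{eq:classical} asserts in particular that the total weight tends to one. For conservative systems this is the sum rule of Hannay and Ozorio de Almeida \cite{HO}, a basic input of semiclassical spectral theory. For attractors, with the unstable Jacobian in place of the determinant, it is the formula of Grebogi, Ott, and Yorke \cite{GOY}.

Both formulas are commonly applied to maps that are not uniformly hyperbolic. Lai, Nagai, and Grebogi \cite{LNG} gave numerical evidence for this extension. The problem considered here is to decide in what form \eqref{eq:classical} holds for an arbitrary SRB measure with nonzero exponents.

The general results known to us work on the exponential scale. Katok \cite{Katok} bounded the growth rate of periodic points from below by the entropy of a hyperbolic measure. Liao, Sun, and Tian \cite{LST} recovered this entropy from the periodic orbits that approximate the measure and its exponents. Gelfert and Wolf \cite{GW1,GW2} obtained pressure formulas and limit theorems for normalized sums. Sharper counts are known for measures of maximal entropy on surfaces. Following \cite{Sarig,Buzzi,Burguet}, Liao and Tong \cite{LT1,LT2} proved prime orbit theorems for $C^\infty$ surface diffeomorphisms. Those measures are strongly positively recurrent \cite{BCS}, whereas an SRB measure may mix slowly. For SRB measures, exponential estimates do not even show that the sum in \eqref{eq:classical} is bounded.

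We obtain the exact limit for every ergodic hyperbolic SRB measure, in any dimension. Some periodic orbits must be left out of the sum, by Proposition~\ref{prop:sharp} below. We show that one fixed open condition on the orbits is enough.

\subsection{Main results}

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge2$ and $f\in\Diff^2(M)$. We write $\cM_e(f)$ for the set of ergodic invariant probabilities and $\chi_1\ge\dots\ge\chi_d$ for the Lyapunov exponents. For an invariant probability $\mu$, put
\[
 S^+(\mu):=\int\sum_i\max\{\chi_i,0\}\,d\mu .
\]
We say that $\mu$ is \emph{$\chi$-hyperbolic of index $k$}, where $\chi>0$ and $1\le k\le d-1$, if $\chi_k>\chi$ and $\chi_{k+1}<-\chi$ almost everywhere. If this holds for some $\chi$ and $k$, we call $\mu$ a \emph{saddle measure}.

Let $\cS(f)$ be the set of ergodic saddle measures that are SRB, that is, have absolutely continuous conditional measures on unstable manifolds. Each $\mu\in\cS(f)$ is mixing up to a finite period $q(\mu)$; see Section~\ref{sec:prelim}. Set
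\[
 e_n(\mu):=\begin{cases}
 q(\mu),&\mu\in\cS(f)\text{ and }q(\mu)\mid n,\\
 0,&\text{otherwise}.\end{cases}
\]

\medskip
\paragraph{\it Periodic sums.}
Let $\nu_p$ be the invariant probability on the orbit of a periodic point $p$. For $\cF\subset\cM_e(f)$, define
\begin{equation}\label{eq:Tn}
 T_n(\cF):=\sum_{\substack{p\in\Fix f^n\\ \nu_p\in\cF}}
 \frac{\delta_p}{|\det(I-df_p^n)|},
 \qquad Z_n(\cF):=T_n(\cF)(M).
\end{equation}
Fix a metric $\operatorname{dist}$ for the weak$^*$ topology and put
\begin{gather*}
 \Delta(\nu,\mu):=\operatorname{dist}(\nu,\mu)+|S^+(\nu)-S^+(\mu)|,\\
 \cW(\mu,\eps):=\{\nu\in\cM_e(f):\Delta(\nu,\mu)<\eps\}.
\end{gather*}
We call $\cW(\mu,\eps)$ a \emph{window} around $\mu$.

\begin{mainthm}[Sum rule]\label{thm:A}
Let $\mu$ be a saddle measure, not necessarily ergodic. There is $\eps_0>0$ such that, for every $0<\eps\le\eps_0$,
\[
 T_n(\cW(\mu,\eps))-e_n(\mu)\,\mu\longrightarrow0\qquad(n\to\infty)
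\]
in the weak$^*$ topology. In particular, $T_n(\cW(\mu,\eps))\to\mu$ if $\mu$ is a mixing SRB measure, and $Z_n(\cW(\mu,\eps))\to0$ if $\mu\notin\cS(f)$.
\end{mainthm}

The window is fixed, and no second limit is taken. Here and below, the determinant may be replaced by the unstable Jacobian of $df^n_p$. If $f$ preserves volume, Theorem~\ref{thm:A} applies to every ergodic component of the region where all exponents are nonzero.

\medskip
\paragraph{\it Pesin blocks.}
The next statement does not refer to a given measure. Put $L:=\max\{1,\log\|df\|_\infty,\log\|df^{-1}\|_\infty\}$. For $0<\chi\le L$ and $K\ge1$, let $\Lambda_k(\chi,K)$ be the set of points $x$ whose orbit carries an invariant splitting $E^u\oplus E^s$ with $\dim E^u=k$ and
\begin{equation}\label{eq:block}
 \|df^m|_{E^s_{f^jx}}\|,\ \|df^{-m}|_{E^u_{f^jx}}\|
 \le Ke^{-\chi m+\alpha|j|},\qquad \alpha:=\frac{\chi^2}{30L},
\end{equation}
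for all $j\in\mathbb Z$ and $m\ge0$. Let $\cR(\chi,K)$ be the set of $\nu\in\cM_e(f)$ such that $\nu(\Lambda_k(\chi,K))\ge1/2$ for some $1\le k\le d-1$.

\begin{mainthm}[Counting SRB measures]\label{thm:B}
For every $f\in\Diff^2(M)$,
\[
 \#\cS(f)=\sup_{\chi,K}\ \limsup_{N\to\infty}\frac1N\sum_{n=1}^NZ_n(\cR(\chi,K)).
\]
Moreover, $\cS(f)$ is empty if and only if $Z_n(\cR(\chi,K))\to0$ for all $\chi$ and $K$.
\end{mainthm}

The existence criteria of Ben Ovadia \cite{BO} and of Climenhaga, Luzzatto, and Pesin \cite{CLP} ask for a set of hyperbolic points of positive volume in a leaf. Theorem~\ref{thm:B} involves only periodic points.

\medskip
\paragraph{\it A dominant exterior degree.}
For $0\le j\le d$, let
\[
 \lambda_j:=\lim_{n\to\infty}\frac1n\log\|\wedge^jdf^n\|_\infty .
\]
When one of these rates exceeds the others, it is enough to select orbits by their multipliers.

\begin{mainthm}[Sum rule above an exponent threshold]\label{thm:C}
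Suppose that $\gamma:=\lambda_k-\max_{j\ne k}\lambda_j>0$ for some $1\le k\le d-1$, and put $s_0:=\lambda_k-10^{-5}\gamma^3/L^2$. Then only finitely many $\mu\in\cS(f)$ have entropy larger than $s_0$. If $s\ge s_0$ is not the entropy of an element of $\cS(f)$, then
\[
 \sum_{\substack{p\in\Fix f^n\\ S^+(\nu_p)>s}}\frac{\delta_p}{|\det(I-df^n_p)|}
 -\sum_{\substack{\mu\in\cS(f)\\ h_\mu(f)>s}}e_n(\mu)\,\mu\longrightarrow0 .
\]
\end{mainthm}

The three theorems concern discrete time, and they give no rate of convergence.

\subsection{Sharpness of the exponent condition}

The unweighted counts in \cite{Burguet,LT1} retain the saddles whose exponents are bounded away from zero. For the weighted sum, this restriction is not sufficient.

\begin{proposition}[Divergence with a uniform exponent gap]\label{prop:sharp}
There are an area-preserving $f\in\Diff^\infty(S^2)$, a saddle measure $\mu\notin\cS(f)$, and $\chi>0$ with the following property. For every weak$^*$ neighborhood $\mathcal U$ of $\mu$, the set $\cF$ of ergodic $\chi$-hyperbolic measures in $\mathcal U$ satisfies
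\[
 \limsup_{n\to\infty}\frac1n\log Z_n(\cF)>0 .
\]
\end{proposition}

Thus the term $|S^+(\nu)-S^+(\mu)|$ cannot be removed from Theorem~\ref{thm:A}, even if one keeps only $\chi$-hyperbolic orbits. The orbits in the example cross a horseshoe and then retrace their path, which cancels most of their expansion.

\subsection{Application to the standard map}

Consider the standard family
\[
 f_a(x,y)=(2x-y+a\sin2\pi x,\ x)
\]
on $\mathbb T^2$. Positive metric entropy for all large $a$ was proved in \cite{OpenAI}. Slijep\v cevi\'c \cite{Sl} showed that the exponent is close to $\log a$ on most of the torus. With Theorem~\ref{thm:C}, this gives the following sum rule.

\begin{theorem}[Sum rule for the standard map]\label{thm:standard}
Let $a$ be sufficiently large. For all but finitely many $s$ in the interval $[(1-10^{-6})\log a,\,(1-10^{-7})\log a]$, the following holds. The set $\{\chi_1>s\}$ has area $1-O(1/\log a)$ and is, modulo zero, a finite union of ergodic components of the area. If $\mu_1,\dots,\mu_r$ are the normalized areas on these components, then
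\[
 \sum_{\substack{f_a^np=p\\ \chi_1(p)>s}}
 \frac{\delta_p}{|2-\operatorname{tr}d(f_a^n)_p|}
 -\sum_{i=1}^re_n(\mu_i)\,\mu_i\longrightarrow0 .
\]
\end{theorem}

\bigskip
\noindent{\bf Strategy and organization.}
Section~\ref{sec:prelim} recalls the properties of SRB measures that we use. Section~\ref{sec:blocks} shows that all the periodic orbits in our sums spend half of their time in one Pesin block. For windows, this is the principle that convergence of $S^+$ gives uniform blocks, due to \cite{BCS}; see also \cite{LTTY}. For Theorem~\ref{thm:C}, we use the selection of the index by a dominant exterior growth rate from \cite{EC}, and the conorm estimate of \cite{BOB,EC}.

Section~\ref{sec:tubes} attaches a tube to each periodic point of the block. These tubes are disjoint, and they meet an unstable disk in sets whose volumes are comparable to the weights. In Section~\ref{sec:fixed} we push these sets forward, as in \cite{PS}. If their total volume does not tend to zero, we obtain an SRB measure, and the orbits accumulate on it. This step takes the place of a pressure gap. Section~\ref{sec:mass} computes the weight near an SRB measure by a nonuniform version of Margulis' mixing argument \cite{Margulis}. The main theorems are proved in Section~\ref{sec:proofs}, and the example and the application in Section~\ref{sec:examples}.

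\section{Preliminaries on SRB measures}\label{sec:prelim}

At a Lyapunov regular point $x$ with a positive exponent, the unstable manifold $W^u(x)$ is the set of points whose backward orbit approaches that of $x$ exponentially fast. We write $\Leb_W$ for the Riemannian volume of a submanifold $W$, and
\[
 J_n(x):=\Jac(df^n|_{E^u_x}).
\]
We use the following results of Ledrappier, Strelcyn, and Young \cite{Led,LS,LY}.

\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item If $\mu\in\cS(f)$, then $h_\mu(f)=S^+(\mu)$. There are $q=q(\mu)\ge1$ and distinct probabilities $\mu_i$, $i\in\mathbb Z/q\mathbb Z$, each mixing for $f^q$, such that $f_*\mu_i=\mu_{i+1}$ and $\mu=\frac1q\sum_i\mu_i$.
\item If $\mu\in\cS(f)$, then for $\mu$-almost every $x$ the leafwise measure of $\mu$ on $W^u(x)$ is $\varrho_x\Leb_{W^u(x)}$, where $\varrho_x$ is positive and continuous on the leaf. Its normalized restrictions are the conditional measures of $\mu$ on any measurable family of disjoint unstable disks.
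\item Let $m$ be a finite invariant measure with $\chi_k>0>\chi_{k+1}$ almost everywhere and with absolutely continuous unstable conditionals. Then $m$ is a finite or countable combination of elements of $\cS(f)$.
\end{enumerate}
We call $y$ \emph{generic} for $\mu\in\cS(f)$ if
\begin{equation}\label{eq:generic}
 \frac1n\sum_{j=0}^{n-1}\delta_{f^jy}\longrightarrow\mu,
 \qquad \frac1n\log J_n(y)\longrightarrow S^+(\mu).
\end{equation}

\begin{lemma}[Detecting an SRB part]\label{lem:detect}
Let $m$ be a finite invariant measure carried by a set $H$ of regular points with $\chi_k>0>\chi_{k+1}$. Let $m'\le m$ be a measure that vanishes on every Borel set $Z\subset H$ satisfying $\Leb_{W^u(x)}(Z)=0$ for all $x\in H$. Then for $m'$-almost every $z$ there is $\mu\in\cS(f)$ such that $\Leb_{W^u(z)}$-almost every point is generic for $\mu$.
\end{lemma}

\begin{proof}
Take a measurable partition $\xi$ subordinate to the unstable manifolds of $m$ \cite{LS}. After discarding a null set of atoms, each atom has nonempty interior in its leaf. Each leaf then contains at most countably many atoms. Let $Z$ be the set of $x\in H$ in these atoms at which the conditional measure $m^\xi_x$ has infinite upper density with respect to $\Leb_{W^u(x)}$. By the differentiation theorem, $Z$ has zero volume in each atom, and the conditional measures are absolutely continuous outside $Z$. Hence $m'(Z)=0$.

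The conditional measures for $\xi$ and $f\xi$ are proportional near almost every point, so $Z$ is invariant modulo $m$. By (S3), $m|_{H\setminus Z}$ is a countable combination of elements of $\cS(f)$, and it dominates $m'$. The conclusion follows from Birkhoff's theorem and (S2).
\end{proof}

\section{Record times and uniform Pesin blocks}\label{sec:blocks}

\subsection{From one time scale to all time scales}

For an ergodic saddle measure, let $G_N(\chi)$ be the set of regular points $x$ such that
\[
 \|df^N|_{E^s_x}\|\le e^{-2\chi N},\qquad \|df^{-N}|_{E^u_x}\|\le e^{-2\chi N}.
\]

\begin{lemma}[Two-sided record times]\label{lem:record}
Let $\nu$ be an ergodic saddle measure of index $k$ with $\nu(G_N(\chi))\ge1-\eta>0$. Then
\[
 \nu\bigl(\Lambda_k(\chi,e^{3NL})\bigr)\ge1-240L^2\eta/\chi^2 .
\]
\end{lemma}

\begin{proof}
Write $G=G_N(\chi)$. Since $G\ne\varnothing$, we have $2\chi\le L$. Put $\theta=\alpha/(4L)$. Consider the regular points $x$ such that, for both signs and all $i\ge0$,
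\[
 \sum_{l=0}^{i}\bigl(\theta-\mathbf 1_{M\setminus G}(f^{\pm l}x)\bigr)\ge0 .
\]
By the maximal ergodic inequality, they have measure at least $1-2\eta/\theta=1-240L^2\eta/\chi^2$. We check \eqref{eq:block} at such a point.

Put $g(y)=\log\|df^N|_{E^s_y}\|$. For each $0\le c<N$, cut the time interval $[0,m)$ into blocks of length $N$ starting at the times congruent to $c$ modulo $N$. The two ends cost at most $2NL$. Averaging over $c$ gives
\[
 \log\|df^m|_{E^s_y}\|\le2NL+\frac1N\sum_{i=0}^{m-1}g(f^iy)\le2NL-2\chi m+2Lb,
\]
where $b$ is the number of $i\in[0,m)$ with $f^iy\notin G$. For $y=f^jx$ we have $b\le2\theta(|j|+m+1)$, so $2Lb\le\alpha(|j|+m+1)$. As $\alpha\le\chi\le L$, this is the stable estimate in \eqref{eq:block} with $K=e^{3NL}$. The unstable estimate is symmetric.
\end{proof}

\subsection{Windows and dominant degrees}

For $0\le j\le d$, put $S_j(\nu)=\int(\chi_1+\dots+\chi_j)\,d\nu$. This equals $\inf_n\frac1n\int\log\|\wedge^jdf^n\|\,d\nu$, so $S_j$ is weak$^*$ upper semicontinuous and $S_j\le\lambda_j$. For ergodic $\nu$ we have $S^+(\nu)=\max_jS_j(\nu)$. If this maximum is attained only at $j=k$, with $1\le k\le d-1$, then $\nu$ is a saddle measure of index $k$.

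\begin{lemma}[A common block for a window, cf.\ \cite{BCS,LTTY}]\label{lem:window}
Let $\mu$ be $2\chi$-hyperbolic of index $k$, and let $0<\delta<1$. There are $K$ and $\eps>0$ such that $\nu(\Lambda_k(\chi,K))>1-\delta$ for every $\nu\in\cW(\mu,\eps)$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $240L^2\eta/\chi^2<\delta$. Choose $N$ so that each of the strict inequalities
\begin{equation}\label{eq:open}
 \|df^N|_{E^s_x}\|<e^{-2\chi N},\qquad\|df^{-N}|_{E^u_x}\|<e^{-2\chi N}
\end{equation}
holds with $\mu$-probability greater than $1-\eta/2$. Let $\nu_i$ be ergodic with $\Delta(\nu_i,\mu)\to0$. By Lemma~\ref{lem:record}, it suffices to show that, for large $i$, $\nu_i$ is a saddle measure of index $k$ and $\nu_i(G_N(\chi))\ge1-\eta$.

For $j\ne k$ we have $\limsup S_j(\nu_i)\le S_j(\mu)<S^+(\mu)=\lim S^+(\nu_i)$. This gives the index.

Lift $\nu_i$ to the bundle of $k$-planes by $x\mapsto(x,E^u_x)$, and let $\widehat\mu$ be a limit of these lifts. It is invariant, it projects to $\mu$, and
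\[
 \int\log\Jac(df_x|_E)\,d\widehat\mu(x,E)=S^+(\mu).
\]
At a regular point $x$, the backward Birkhoff average of the integrand is at most $\chi_1(x)+\dots+\chi_k(x)$. Since $\chi_k>\chi_{k+1}$, equality holds only for $E=E^u_x$. Hence $\widehat\mu$ is the lift of $\mu$ by $E^u$.

The sum of the positive exponents of $\nu$ for $f^{-1}$ is $S^+(\nu)-\int\log|\det df|\,d\nu$, which also converges along the sequence. So the lifts by $E^s$ converge in the same way. The conditions \eqref{eq:open} are open in the two Grassmann bundles, and the portmanteau theorem finishes the proof.
\end{proof}

\begin{lemma}[A common block above the threshold]\label{lem:dominant}
Under the assumptions of Theorem~\ref{thm:C}, there is $K$ such that every ergodic $\nu$ with $S^+(\nu)>s_0$ belongs to $\cR(\gamma/4,K)$.
\end{lemma}

\begin{proof}
We have $\gamma\le\lambda_k-\lambda_{k-1}\le L$, so $\sigma:=10^{-5}\gamma^3/L^2<\gamma$. Thus $S^+(\nu)>\lambda_j\ge S_j(\nu)$ for $j\ne k$, and $\nu$ is a saddle measure of index $k$. Choose $N$ such that $\|\wedge^jdf^N\|_\infty\le e^{N(\lambda_j+\sigma)}$ for all $j$.

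Let $e^{Nu(x)}$ and $e^{Nv(x)}$ be the Jacobians of $df^N$ on $E^u_x$ and on the quotient $T_xM/E^s_x$. Both $u$ and $v$ are at most $\lambda_k+\sigma$, and both have integral $S^+(\nu)>\lambda_k-\sigma$. By Markov's inequality, each is at least $\lambda_k+\sigma-\gamma/2$ outside a set of measure $4\sigma/\gamma$. Moreover,
\begin{gather*}
 \|df^{-N}|_{E^u_{f^Nx}}\|\le e^{-Nu(x)}\|\wedge^{k-1}df^N_x\|,\\
 \|df^N|_{E^s_x}\|\le e^{-Nv(x)}\|\wedge^{k+1}df^N_x\|.
\end{gather*}
The first inequality follows from the singular value decomposition. For the second, apply $\wedge^{k+1}df^N$ to the product of a unit vector of $E^s_x$ with an orthonormal basis of $(E^s_x)^\perp$.

Outside the two exceptional sets, the right-hand sides are at most $e^{-N\gamma/2}$. Hence $\nu(G_N(\gamma/4))\ge1-8\sigma/\gamma$. Lemma~\ref{lem:record} gives a block of measure at least $1-30720L^2\sigma/\gamma^3>1/2$.
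\end{proof}

\section{Orbit tubes}\label{sec:tubes}

Fix a block $\Lambda=\Lambda_k(\chi,K)$. The estimates of this section belong to classical Pesin theory \cite{Pesin,Katok,BP}. We derive them in the form needed later. Constants denoted by $C$ depend only on $f$, $\chi$ and $K$.

\subsection{Lyapunov norms}

By \eqref{eq:block}, vectors of $E^s$ decay and nonzero vectors of $E^u$ grow under forward iteration, and conversely under backward iteration. The splitting is therefore unique. Passing to limits in \eqref{eq:block} shows that $\Lambda$ is compact and that the splitting is continuous on it.

Let $x\in\Lambda$, $K_j=Ke^{\alpha|j|}$, and $v=v^u+v^s\in T_{f^jx}M$. Let $m$ be the least integer with $K_je^{-\chi m/2}\le1/2$. Then
\[
 e^{Lm}|v|\ge|df^mv|\ge2|v^u|-|v^s|\ge|v^u|-|v|.
\]
Hence the projections onto $E^u$ and $E^s$ have norm at most $CK_j^{2L/\chi}$. Define
\[
 \|v\|:=\max\Bigl\{\sum_{m\ge0}e^{\chi m/2}|df^{-m}v^u|,\ \sum_{m\ge0}e^{\chi m/2}|df^mv^s|\Bigr\}.
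\]
This norm is continuous on $\Lambda$. For it, $df|_{E^s}$ and $df^{-1}|_{E^u}$ have norm at most $e^{-\chi/2}$. Since $\alpha(1+2L/\chi)\le\chi/10$, there is $C_0\ge1$ such that
\begin{equation}\label{eq:norms}
 \tfrac12|v|\le\|v\|\le C_0e^{\chi|j|/10}|v|\qquad(x\in\Lambda,\ v\in T_{f^jx}M).
\end{equation}

\subsection{Returns and tubes}

A pair $(x,n)$ is a \emph{return} if $x,f^nx\in\Lambda$. For $0\le j\le n$, put $\ell_j=\min\{j,n-j\}$, and define the metric
\[
 d_n(y,z):=\max_{0\le j\le n}e^{\chi\ell_j/4}\,d(f^jy,f^jz).
\]
Note that $d_m\le d_n$ for $m\le n$. Given a return, write $v_j(y)=\exp_{f^jx}^{-1}(f^jy)$ and define the \emph{tube}
\[
 B(x,n,t):=\{y:\|v_j(y)\|\le te^{-\chi\ell_j/4}\text{ for }0\le j\le n\}.
\]
By \eqref{eq:norms}, applied from the nearer end of the return, the maps $F_j=\exp^{-1}_{f^{j+1}x}\circ f\circ\exp_{f^jx}$ satisfy
\begin{equation}\label{eq:nonlinear}
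 \|d_vF_j-d_0F_j\|\le C_1e^{\chi\ell_j/10}|v|
\end{equation}
in the Lyapunov norms, for small $v$. Fix $\omega>0$ with
\[
 e^{\chi/2}-\omega\ge e^{\chi/3},\qquad e^{-\chi/2}+\omega\le e^{-\chi/3}.
\]
Fix $\rho>0$ with $2C_1\rho\le\omega$, small enough for \eqref{eq:nonlinear} to hold when $|v|\le2\rho$.

\begin{lemma}[Dichotomy and separation]\label{lem:dichotomy}
Let $(x,n)$ be a return. Let $(w_j)_{i\le j\le i'}$ be the difference of two orbits of $(F_j)$ that stay in the balls $|v|\le2\rho e^{-\chi\ell_j/4}$. Then
\begin{equation}\label{eq:dichotomy}
 \|w_j\|\le\begin{cases}
 e^{-\chi(i'-j)/3}\|w_{i'}\|,&\text{if }\|w_j^u\|\ge\|w_j^s\|,\\
 e^{-\chi(j-i)/3}\|w_i\|,&\text{otherwise}.\end{cases}
\end{equation}
Consequently:
\begin{enumerate}
\item if $d_n(x,y)\le2\rho$ and $\|v_0(y)\|,\|v_n(y)\|\le t$, then $y\in B(x,n,t)$;
\item distinct points $p,p'\in\Lambda\cap\Fix f^n$ satisfy $d_n(p,p')>2\rho$.
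\end{enumerate}
\end{lemma}

\begin{proof}
The mean value inequality gives $\|w_{j+1}-d_0F_jw_j\|\le\omega\|w_j\|$. So the cone $\|w^u\|\ge\|w^s\|$ is forward invariant, and inside it the norm grows by at least $e^{\chi/3}$ at each step. If $w_j$ is outside the cone, so are all earlier terms, and the norm is multiplied by at most $e^{-\chi/3}$ at each earlier step. This proves \eqref{eq:dichotomy}.

Taking $w_j=v_j(y)$ gives (i). For (ii), suppose that $d_n(p,p')\le2\rho$, and take $x=p$ and $w_j=v_j(p')$. Then $w_0=w_n$, and \eqref{eq:dichotomy} at $j=0$ or at $j=n$ gives $w_0=0$.
\end{proof}

Estimate \eqref{eq:dichotomy} also holds along the backward orbit of any point of $\Lambda$, with $\ell_j=|j|$.

Let $E$ be a $k$-plane at a point near $x$. Its \emph{slope} at $x$ is the Lyapunov norm of the linear map $E^u_x\to E^s_x$ whose graph is $d\exp_x^{-1}E$. A disk $D$ is \emph{$t$-admissible} at $x$ if $\exp_x^{-1}D\cap\{\|v\|\le t\}$ is a $C^1$ graph of slope at most $1$ over the whole ball $\{a\in E^u_x:\|a\|\le t\}$. For $z\in\Lambda$ and $t\le\rho$, put
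\[
 W_t(z):=\{y:\|\exp^{-1}_{f^{-i}z}f^{-i}y\|\le te^{-\chi i/4}\text{ for all }i\ge0\},
\]
and write $W(z)=W_\rho(z)$. By the Hadamard--Perron theorem \cite{KH,BP}, $W_t(z)$ is a $t$-admissible disk tangent to $E^u_z$, and it depends continuously on $z\in\Lambda$ in the $C^1$ topology. Decrease $\rho$ so that these disks have slope at most $1/2$. By continuity of the splitting and of the norms, there are then $A_0$ and $r_1>0$ such that, for $x,z\in\Lambda$ with $d(x,z)\le r_1$,
\begin{equation}\label{eq:admissible}
 W(z)\text{ is $t$-admissible at $x$ whenever }A_0\,d(x,z)\le t\le\rho/2 .
\end{equation}

\begin{proposition}[Position, distortion, and crossing]\label{prop:tube}
Let $(x,n)$ be a return and let $0<t\le\rho/2$.
\begin{enumerate}
\item If $y\in B(x,n,t)$, then $d_n(x,y)\le2t$ and
\[
 \|v^u_0(y)\|,\ \|v^s_n(y)\|\le te^{-\chi n/2}+Ct^2 .
\]
\item If also $E\subset T_yM$ has slope $s\le1$, then $df^nE$ has slope at most $e^{-\chi n/2}+Ct$, and
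\[
 |\log\Jac(df^n|_E)-\log J_n(x)|\le C(s+t).
\]
\item If $D$ is $t$-admissible at $x$, then $f^n(D\cap B(x,n,t))$ is $t$-admissible at $f^nx$. Its graph is within $2te^{-\chi\lfloor n/2\rfloor/3}$ of the graph of $W_t(f^nx)$.
\end{enumerate}
In particular, for such a disk $D$,
\begin{equation}\label{eq:volume}
 C^{-1}t^k/J_n(x)\le\Leb_D(B(x,n,t))\le Ct^k/J_n(x).
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau_j=te^{-\chi\ell_j/4}$. On the box $\|v\|\le\tau_j$, the right-hand side of \eqref{eq:nonlinear} is at most $\omega_j:=2C_1te^{-3\chi\ell_j/20}\le\omega$.

The bound on $d_n$ follows from \eqref{eq:norms}. The rest of (i) follows by iterating
\[
 \|v^u_j\|\le e^{-\chi/2}(\|v^u_{j+1}\|+\omega_jt),\qquad
 \|v^s_{j+1}\|\le e^{-\chi/2}\|v^s_j\|+\omega_jt .
\]

The slopes $s_j$ of $df^jE$ satisfy $s_{j+1}\le e^{-\chi/2}s_j+\omega_j\le1$. Therefore
\[
 s_j\le e^{-\chi j/2}s+Cte^{-3\chi\ell_j/20}.
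\]
By \eqref{eq:norms}, the distance from $df^jE$ to $E^u_{f^jx}$ in the Grassmann bundle is at most $C(\tau_j+e^{\chi\ell_j/10}s_j)$. Since $3/20>1/10$, the sum of these distances is at most $C(s+t)$. As $f$ is $C^2$, the function $\log\Jac(df|_E)$ is Lipschitz on that bundle. This proves (ii).

For (iii), write $F_j=d_0F_j+h$, and let $g$ be a graph of slope at most $1$ in the box of radius $\tau_j$. For $a'\in E^u_{f^{j+1}x}$ with $\|a'\|\le\tau_{j+1}$, the map
\[
 a\longmapsto df^{-1}\bigl(a'-h^u(a,g(a))\bigr)
\]
is a contraction of the ball of radius $\tau_j$ into itself, because $e^{-\chi/2}(e^{\chi/4}+\omega)\le1$. So exactly one point of the image of the graph lies over $a'$. Its stable coordinate has norm at most $e^{-\chi/3}\tau_j\le\tau_{j+1}$. With the slope bound, induction gives admissibility. To compare with $W_t(f^nx)$, apply \eqref{eq:dichotomy} over the last $\lfloor n/2\rfloor$ steps to two points with the same unstable coordinate at time $n$.

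Finally, \eqref{eq:volume} follows from (ii) and (iii) by a change of variables.
\end{proof}

\section{Periodic sums on a fixed block}\label{sec:fixed}

If $p\in\Fix f^n$ and $\nu_p\in\cR(\chi,K)$, then all exponents of $p$ have modulus at least $\chi$. Hence the ratio $|\det(I-df^n_p)|/J_n(p)$ lies between $(1-e^{-\chi n})^d$ and $(1+e^{-\chi n})^d$. In Sections~\ref{sec:fixed}--\ref{sec:proofs} we may therefore use the weights $1/J_n(p)$ in \eqref{eq:Tn}. These weights are constant along orbits, so
\begin{equation}\label{eq:average}
 T_n(\cF)=\sum_{p\in\Fix f^n,\ \nu_p\in\cF}\frac{\nu_p}{J_n(p)} .
\end{equation}

In this section we treat one index $k$ at a time, and assume that all the measures considered give mass at least $1/2$ to $\Lambda=\Lambda_k(\chi,K)$. Put
\[
 t_2=\rho/2,\qquad t_1=t_2/(7C_0),\qquad r_2=\min\{r_1,t_1/A_0\}.
\]
Cover $\Lambda$ by finitely many balls $U_i$ of radius $r_2$ with centers $z_i\in\Lambda$. By \eqref{eq:admissible}, the disk $D_i:=W(z_i)$ is $t_1$- and $t_2$-admissible at every point of $\Lambda\cap U_i$.

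\begin{proposition}[Uniform bound]\label{prop:bound}
We have $\sup_nZ_n(\cR(\chi,K))<\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dichotomy}(ii), the set $\Lambda\cap\Fix f^n$ is finite, and the tubes $B(p,n,t_1)$ around its points are disjoint. By \eqref{eq:volume},
\[
 \sum_{p\in\Lambda\cap\Fix f^n}\frac1{J_n(p)}\le C\sum_i\Leb_{D_i}(D_i).
\]
By \eqref{eq:average}, the total weight is at most twice the weight in $\Lambda$.
\end{proof}

\begin{theorem}[Weight accumulates only at SRB measures]\label{thm:accumulate}
Let $\cF\subset\cR(\chi,K)$ and suppose that $\limsup_nZ_n(\cF)>0$. Then the $\Delta$-closure of $\cF$ contains an element of $\cS(f)$.
\end{theorem}

\begin{proof}
Write $m_n=T_n(\cF)$ and $P_n=\{p\in\Lambda\cap\Fix f^n:\nu_p\in\cF\}$. Pass to a subsequence along which $m_n\to m\ne0$ and $m_n|_\Lambda\to m'$. Then $m$ is invariant, $m'\le m$, and $m'$ is nonzero and carried by $\Lambda$.

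\medskip\noindent\emph{Step 1: from periodic points to volume.}
Let $\varphi\ge0$ be continuous. The constants $C$ below do not depend on $\varphi$. For $1\le j\le n$, put $P_{n,i,j}=P_n\cap U_i\cap f^{-j}\Lambda$. Each point of $P_n$ has its $j$-th preimage in $\Lambda$ for at least half of the times $j$. Hence
\begin{equation}\label{eq:step1}
 \int_\Lambda\varphi\,dm_n\le\frac2n\sum_{j=1}^n\sum_i\sum_{p\in P_{n,i,j}}\frac{\varphi(f^jp)}{J_n(p)} .
\end{equation}
Let $Y_{n,i,j}$ be the disjoint union of the sets $D_i\cap B(p,n,t_1)$ over $p\in P_{n,i,j}$. For $y$ in such a set, $d(f^jy,f^jp)\le2t_1e^{-\chi\ell_j/4}$. So \eqref{eq:volume}, \eqref{eq:step1} and the uniform continuity of $\varphi$ give
\begin{equation}\label{eq:step1b}
 \int_\Lambda\varphi\,dm_n\le\frac Cn\sum_{j=1}^n\sum_i\int_{Y_{n,i,j}}\varphi\circ f^j\,d\Leb_{D_i}+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: covering by unstable disks.}
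Let $Q_{n,i,j}\subset P_{n,i,j}$ be maximal among the subsets whose mutual $d_j$-distances exceed $5t_1$. For $p\in Q_{n,i,j}$ the pair $(p,j)$ is a return, and the tubes $B(p,j,t_1)$ are disjoint. By \eqref{eq:volume}, the measures
\[
 \theta_n:=\frac1n\sum_{j=1}^n\sum_i\sum_{p\in Q_{n,i,j}}\frac{\delta_{f^jp}}{J_j(p)}
\]
have bounded mass. They are carried by $\Lambda$, and we may assume that $\theta_n\to\theta$.

Since $d_j\le d_n$, every $y\in Y_{n,i,j}$ satisfies $d_j(y,p)\le7t_1$ for some $p\in Q_{n,i,j}$. By \eqref{eq:norms} and Lemma~\ref{lem:dichotomy}(i), $y\in B(p,j,t_2)$. The function $\Phi(z):=\int\varphi\,d\Leb_{W_{t_2}(z)}$ is continuous on $\Lambda$. Proposition~\ref{prop:tube}(ii) and (iii) give
\[
 \int_{B(p,j,t_2)}\varphi\circ f^j\,d\Leb_{D_i}\le\frac C{J_j(p)}\bigl(\Phi(f^jp)+\eta_j\bigr),
\]
where $\eta_j\to0$ as $j\to\infty$, uniformly in $p$ and $n$. Insert this in \eqref{eq:step1b} and let $n\to\infty$. As $\varphi$ is arbitrary,
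\begin{equation}\label{eq:dominate}
 m'\le C\int_\Lambda\Leb_{W_{t_2}(z)}\,d\theta(z).
\end{equation}

\medskip\noindent\emph{Step 3: back to the periodic orbits.}
Let $H$ be the set of regular points of $\bigcup_jf^j\Lambda$. If $W_{t_2}(z)$ contains a point $y\in H$, then it is a $k$-disk inside the $k$-dimensional leaf $W^u(y)$. Thus \eqref{eq:dominate} verifies the hypothesis of Lemma~\ref{lem:detect} for $m'\le m|_H$. We obtain $z\in\operatorname{supp}m'$ and $\mu\in\cS(f)$ such that almost every point of $W(z)$ is generic for $\mu$.

Let $U$ be the open ball of radius $r_2$ about $z$. Then $\liminf m_n(\Lambda\cap U)\ge m'(U)>0$. By \eqref{eq:admissible} and \eqref{eq:volume}, the tubes $B(p,n,t_1)$ with $p\in P_n\cap U$ cover a part of $W(z)$ of volume at least some $c>0$, for all large $n$ in the subsequence. By Egorov's theorem, \eqref{eq:generic} is uniform on a subset of $W(z)$ whose complement has volume less than $c$. So this subset meets $B(p_n,n,t_1)$ for some $p_n\in P_n$. Proposition~\ref{prop:tube}(i) gives $\nu_{p_n}\to\mu$. Part (ii) gives
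\[
 S^+(\nu_{p_n})=\frac1n\log J_n(p_n)\longrightarrow S^+(\mu).
\]
Hence $\Delta(\nu_{p_n},\mu)\to0$.
\end{proof}

\section{The weight of an SRB measure}\label{sec:mass}

\subsection{Small cubes}

Fix a block $\Lambda=\Lambda_k(\chi,K)$ and $0<\delta<1$. For $z\in\Lambda$, choose orthonormal bases of $E^u_z$ and of $E^s_z$, and consider the chart $\psi_z(a,b)=\exp_z(a+b)$. An \emph{$r_0$-cube} is a set $R=\psi_z(I^u\times I^s)$, where $I^u\times I^s\subset[-r_0,r_0]^d$ is a closed coordinate cube. Let $r$ be its side, and let $R^-$ be the image of the concentric cube of side $(1-\delta)r$. The \emph{plaques} of $R$ are the sets $W(y)\cap R$ with $y\in\Lambda\cap R^-$. We write $u=e^{\pm\delta}v$ for $e^{-\delta}v\le u\le e^\delta v$.

\begin{lemma}[Strips and closing]\label{lem:cube}
There are $r_0>0$ and $n_0$ such that every $r_0$-cube $R$ has the following properties.
\begin{enumerate}
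\item The plaques are graphs over $I^u$, and any two are equal or disjoint.
\item Let $(x,n)$ be a return with $n\ge n_0$ and $x,f^nx\in R^-$. Put
\[
 \Sigma_n(x):=\{y:d_n(x,y)\le\rho,\ f^ny\in R\}.
\]
Then $\Leb_W(\Sigma_n(x))=e^{\pm\delta}\Leb_W(W)/J_n(x)$ for every plaque $W$.
\item For such a return there are $p\in R\cap\Fix f^n$ with $d_n(x,p)\le\rho/2$, and a $df^n_p$-invariant $k$-plane $E$ with $\Jac(df^n|_E)=e^{\pm\delta}J_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=Ar$, where $A$ is a large constant depending only on $\Lambda$. The symbols $o(\cdot)$ refer to $r_0\to0$ and $n\to\infty$, and they are uniform in all other data. Let $x\in\Lambda\cap R$. By continuity of the splitting, the derivative of $\psi_z^{-1}\circ\exp_x$ on the ball of radius $t$ is within $o(1)$ of a map that sends $E^u_x$ and $E^s_x$ isometrically to the two coordinate spaces.

\medskip\noindent\emph{Plaques.}
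Near $R$, the disk $W(y)$ has slope $o(1)$ in the chart. It passes through $R^-$, so it crosses $R$ as a graph over $I^u$, of volume $(1+o(1))r^k$. If two plaques meet, then all their points stay within $Cre^{-\chi i/4}$ of the backward orbit of one point of $\Lambda$. Two such points with the same coordinate in $I^u$ fall in the second case of \eqref{eq:dichotomy}, and hence coincide. This proves (i).

\medskip\noindent\emph{Strips.}
Let $W=W(y)\cap R$. By \eqref{eq:admissible}, $W(y)$ is $t$-admissible at $x$, with slope $o(1)$. Put $D'=W(y)\cap B(x,n,t)$. By Proposition~\ref{prop:tube}(i), the unstable chart coordinate on $D'$ is within $o(r)$ of that of $x$. Since $x\in R^-$, we get $D'\subset W$. Conversely, Lemma~\ref{lem:dichotomy}(i) gives $W\cap\Sigma_n(x)\subset D'$ when $A$ is large. Therefore
\[
 f^n(W\cap\Sigma_n(x))=f^nD'\cap R .
\]
By Proposition~\ref{prop:tube}, $f^nD'$ is a graph of slope $o(1)$ over a domain containing $I^u$. Its stable chart coordinate is within $o(r)$ of that of $f^nx\in R^-$. So $f^nD'\cap R$ has volume $(1+o(1))r^k$. The Jacobian of $f^n$ on $D'$ is $(1+o(1))J_n(x)$, and (ii) follows.

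\medskip\noindent\emph{Closing.}
This is a form of Katok's closing lemma \cite{Katok}. Let $\pi^s$ be the $E^s_x$-coordinate of $\exp_x^{-1}$, and let $\pi^u$ be the $E^u_{f^nx}$-coordinate of $\exp_{f^nx}^{-1}$. For small $r_0$, the map $(\pi^u,\pi^s)$ is injective on the ball of radius $4t$ about $x$.

Let $\|a\|,\|b\|\le t$. Apply Proposition~\ref{prop:tube}(iii) to the disk $\{\pi^s=b\}$. It gives a unique $y=y(a,b)\in B(x,n,t)$ with $\pi^sy=b$ and $\pi^uf^ny=a$. By uniqueness and compactness, $y(a,b)$ is continuous. By Proposition~\ref{prop:tube}(i), $\pi^uy$ and $\pi^sf^ny$ have norm at most $Cr+o(t)$, which is less than $t$ if $A$ is large. Brouwer's theorem gives a fixed point of
\[
 (a,b)\longmapsto(\pi^uy,\ \pi^sf^ny).
\]
The corresponding point $p=y(a,b)$ has the same coordinates as $f^np$, so $f^np=p$. Its unstable chart coordinate is within $o(r)$ of that of $x$, and its stable one is within $o(r)$ of that of $f^nx$. Hence $p\in R$. Also $d_n(x,p)\le2t\le\rho/2$.

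By Proposition~\ref{prop:tube}(ii), $df^n_p$ maps the planes of slope at most $1$ at $x$ to planes of slope $o(1)$ at $x$. By Brouwer's theorem it fixes one of them. The Jacobian on this plane is $(1+o(1))J_n(x)$.
\end{proof}

\subsection{Counting by mixing}

\begin{theorem}[Local weight]\label{thm:local}
For every $\mu\in\cS(f)$,
\[
 \lim_{\eps\to0}\ \limsup_{n\to\infty}\ \bigl|Z_n(\cW(\mu,\eps))-e_n(\mu)\bigr|=0 .
\]
\end{theorem}

\begin{proof}
Fix $\chi$ such that $\mu$ is $2\chi$-hyperbolic, and let $k$ be its index. Let $q$ and $\mu_i$ be as in (S1). Let $X_i$ be the set of points whose backward $f^q$-orbit equidistributes to $\mu_i$. These sets are disjoint and saturated by unstable manifolds, $fX_i=X_{i+1}$, and $\mu_i=q\mu|_{X_i}$. For Borel sets $G\subset X_i$ and $G'\subset M$, mixing gives
\begin{equation}\label{eq:mixing}
 \mu(G\cap f^{-n}G')-q\,\mu(G)\,\mu(G'\cap X_{i+n})\longrightarrow0 .
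\end{equation}

\medskip\noindent\emph{Step 1: choice of the cubes.}
Fix a small $\delta>0$ and put $\beta=(1-\delta)^{2d+1}$. Lemma~\ref{lem:window} gives a block $\Lambda=\Lambda_k(\chi,K)$ and $\eps_1>0$ such that $\nu(\Lambda)>1-\delta$ for all $\nu\in\cW(\mu,\eps_1)$, including $\nu=\mu$.

By (S2) and Egorov's theorem, there is a compact $Y\subset\Lambda$ with $\mu(Y)>1-\delta$ on which two limits are uniform. The first is \eqref{eq:generic}. The second is the convergence to zero, as $t\to0$, of the oscillation of $\log\varrho_y$ on $W_t(y)$. Take $r_0$ as in Lemma~\ref{lem:cube}, and so small that this oscillation is at most $\delta$ on every plaque through a point $y\in Y$.

Choose finitely many disjoint compact sets $Y_l\subset Y$ of total measure greater than $1-\delta$. We require each $Y_l$ to lie in one $X_i$ and in $\psi_z((-r_0/2,r_0/2)^d)$ for some $z\in\Lambda$. In this chart take a fine cubic grid, and shrink each cell by the factor $1-\delta$ to obtain cubes $R$. A given point lies in the interior of some $R^-$ for a proportion $(1-\delta)^{2d}$ of the translates of the grid. So some translate captures at least this proportion of $\mu|_{Y_l}$. Keep the cubes for which $Y_R:=Y_l\cap R^-$ has positive measure. If the grids are fine enough, all these cubes are pairwise disjoint $r_0$-cubes, and
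\begin{equation}\label{eq:cover}
 \sum_R\mu(Y_R)\ge\beta,\qquad\mu(V)\ge\beta,\quad\text{where }V:=\bigcup_R\operatorname{int}R^- .
\end{equation}

Let $G_R$ be the union of the plaques of $R$ through points of $Y_R$. It is compact and lies in one set $X_{i(R)}$. By (S2) and Lemma~\ref{lem:cube},
\begin{equation}\label{eq:strip}
 \mu(G_R\cap\Sigma_n(x))=e^{\pm2\delta}\,\mu(G_R)/J_n(x)
\end{equation}
for every return with $n\ge n_0$ and $x,f^nx\in R^-$.

\medskip\noindent\emph{Step 2: the upper bound.}
The set $V$ is open. Hence, for small $\eps$, every $\nu\in\cW(\mu,\eps)$ satisfies $\nu(\Lambda\cap V)>\beta-2\delta$. For $p\in\Lambda\cap R^-\cap\Fix f^n$, the sets $\Sigma_n(p)$ are contained in $f^{-n}R$, and they are disjoint by Lemma~\ref{lem:dichotomy}(ii). Using \eqref{eq:average}, \eqref{eq:strip} and \eqref{eq:mixing} in turn,
\begin{align*}
 (\beta-2\delta)Z_n(\cW(\mu,\eps))
 &\le\sum_R\ \sum_{p\in\Lambda\cap R^-\cap\Fix f^n}\frac1{J_n(p)}\\
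 &\le e^{2\delta}\sum_R\frac{\mu(G_R\cap f^{-n}R)}{\mu(G_R)}\\
 &=e^{2\delta}q\sum_R\mu(R\cap X_{i(R)+n})+o(1).
\end{align*}
The last sum is at most $1$. If $q\nmid n$, the sets in it are disjoint from all the sets $Y_R$, so it is at most $1-\beta$. Letting $\delta\to0$ gives
\begin{equation}\label{eq:upper}
 \lim_{\eps\to0}\limsup_n\bigl(Z_n(\cW(\mu,\eps))-e_n(\mu)\bigr)\le0 .
\end{equation}

\medskip\noindent\emph{Step 3: the lower bound.}
Let $q\mid n$. In $Y_R\cap f^{-n}Y_R$, choose a maximal set $N_R$ whose mutual $d_n$-distances exceed $\rho$. The sets $G_R\cap\Sigma_n(x)$ with $x\in N_R$ cover $Y_R\cap f^{-n}Y_R$. By \eqref{eq:strip} and \eqref{eq:mixing},
\[
 \sum_{x\in N_R}\frac1{J_n(x)}\ge e^{-2\delta}q\,\frac{\mu(Y_R)^2}{\mu(G_R)}-o(1).
\]
Since $\sum_R\mu(G_R)\le1$, the Cauchy--Schwarz inequality and \eqref{eq:cover} give
\begin{equation}\label{eq:lower}
 \sum_R\sum_{x\in N_R}\frac1{J_n(x)}\ge e^{-2\delta}q\beta^2-o(1).
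\end{equation}

For each such $x$, let $p$ and $E$ be given by Lemma~\ref{lem:cube}(iii). These periodic points are distinct, because the cubes are disjoint and $d_n(x,p)\le\rho/2$. Since $x\in Y$, we have, uniformly as $n\to\infty$,
\[
 \nu_p\to\mu,\qquad S^+(\nu_p)\ge\frac1n\log\Jac(df^n|_E)\to S^+(\mu).
\]
Upper semicontinuity of the $S_j$ gives $\limsup S^+(\nu_p)\le S^+(\mu)$. So $\Delta(\nu_p,\mu)\to0$ uniformly.

In particular, for large $n$ the orbit of $p$ meets $\Lambda$. It therefore has index $k$ and exponents of modulus at least $\chi$. An invariant $k$-plane other than $E^u_p$ has volume growth rate at most $S^+(\nu_p)-2\chi$. Thus $E=E^u_p$ for large $n$, and $J_n(p)=e^{\pm\delta}J_n(x)$. By \eqref{eq:lower}, for every small $\eps>0$,
\[
 \liminf_{n\to\infty,\ q\mid n}Z_n(\cW(\mu,\eps))\ge e^{-3\delta}q\beta^2 .
\]
Let $\delta\to0$ and combine with \eqref{eq:upper}.
\end{proof}

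\section{The sum rule for open families}\label{sec:proofs}

\begin{theorem}[A criterion on a fixed block]\label{thm:family}
Let $\cF\subset\cR(\chi,K)$ be $\Delta$-open in $\cM_e(f)$. Then $\cF\cap\cS(f)$ is finite. If the $\Delta$-closure of $\cF$ contains no other element of $\cS(f)$, then
\[
 T_n(\cF)-\sum_{\mu\in\cF\cap\cS(f)}e_n(\mu)\,\mu\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Let $C_*$ be the bound in Proposition~\ref{prop:bound}. Any $r$ distinct elements of $\cF\cap\cS(f)$ have disjoint windows inside $\cF$. Theorem~\ref{thm:local}, applied along the common multiples of their periods, gives $r\le C_*$.

Let $\mu^1,\dots,\mu^r$ be all these elements. For small $\eps$, remove their windows from $\cF$. The closure of what remains contains no element of $\cS(f)$, so its weight tends to zero by Theorem~\ref{thm:accumulate}. For a continuous $\varphi$, \eqref{eq:average} gives
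\begin{multline*}
 \Bigl|\int\varphi\,dT_n(\cW(\mu^i,\eps))-e_n(\mu^i)\int\varphi\,d\mu^i\Bigr|\\
 \le\|\varphi\|_\infty\bigl|Z_n(\cW(\mu^i,\eps))-e_n(\mu^i)\bigr|
 +C_*\sup_{\nu\in\cW(\mu^i,\eps)}\Bigl|\int\varphi\,d(\nu-\mu^i)\Bigr| .
\end{multline*}
Sum over $i$, let $n\to\infty$, and then let $\eps\to0$, using Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:window}, some window $\cW(\mu,\eps_1)$ lies in a set $\cR(\chi,K)$. By Theorem~\ref{thm:family}, it contains finitely many elements of $\cS(f)$. Choose $\eps_0<\eps_1$ smaller than the distance from $\mu$ to each of those that differ from $\mu$. For $\eps\le\eps_0$, Theorem~\ref{thm:family} applies to $\cF=\cW(\mu,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $r$ distinct elements of $\cS(f)$, and choose $\chi$ so that all of them are $2\chi$-hyperbolic. By Lemma~\ref{lem:window}, they have disjoint windows in one set $\cR(\chi,K)$. For $\mu\in\cS(f)$ the Ces\`aro means of $e_n(\mu)$ tend to $1$. By Theorem~\ref{thm:A}, the supremum is at least $r$.

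Conversely, suppose that $\cS(f)$ is finite, and fix $\chi$ and $K$. Remove from $\cR(\chi,K)$ a small window around each element of $\cS(f)$. The remaining weight tends to zero by Theorem~\ref{thm:accumulate}. By Theorem~\ref{thm:A}, each window contributes at most $1$ to the upper limit. The same two arguments prove the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $s\ge s_0$, the set $\cF=\{\nu\in\cM_e(f):S^+(\nu)>s\}$ is $\Delta$-open. It lies in $\cR(\gamma/4,K)$ by Lemma~\ref{lem:dominant}. By (S1), an element of $\cS(f)$ belongs to $\cF$ exactly when its entropy exceeds $s$, and an element on the boundary of $\cF$ has entropy $s$. Both assertions follow from Theorem~\ref{thm:family}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{A divergent sum}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{The local maps.}
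Let $Q$ and $Q'$ be disjoint copies of $[0,1]^2$ in an area-preserving chart of a sphere of large area. For $i\in\{0,2\}$, the map
\[
 h_i(x,y)=\bigl(5x-i,\ (y+i)/5\bigr)
\]
sends $V_i=[\frac i5,\frac{i+1}5]\times[0,1]$ onto $H_i=[0,1]\times[\frac i5,\frac{i+1}5]$. Let $f=h_i$ on $V_i\subset Q$, and $f=h_i^{-1}$ on $H_i\subset Q'$.

Put $c=9/10$, $\Gamma_1=\{c\}\times[0,1]$ and $\Gamma_2=[0,1]\times\{c\}$. Near $\Gamma_1$, let $\sigma_1$ be the time-one map of the divergence-free vector field
\[
 \bigl(-\tfrac72(x-c)^2y^6,\ (x-c)y^7\bigr).
\]
Let $\sigma_2(x,y)=(x+y-c,\,y)$. Each $\sigma_i$ fixes $\Gamma_i$ pointwise, and on these segments
\[
 d\sigma_1=\begin{pmatrix}1&0\\y^7&1\end{pmatrix},\qquad
 d\sigma_2=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Let $f$ map a thin neighborhood of $\Gamma_1\subset Q$ to a neighborhood of $\Gamma_1\subset Q'$ by $\sigma_1$. Let it map a thin neighborhood of $\Gamma_2\subset Q'$ to a neighborhood of $\Gamma_2\subset Q$ by $\sigma_2$.

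After rounding the domains, we have six embeddings of disjoint closed disks with disjoint images. They preserve area and orientation. By isotopy extension, they extend to a diffeomorphism of $S^2$. The complement of the disks is connected, so Moser's argument \cite{Moser} makes this diffeomorphism area-preserving without changing it on the disks.

\medskip\noindent\emph{The periodic orbits.}
Fix $j\ge1$. Let $w\in\{0,2\}^{4j}$ end with a symbol $2$ followed by $j$ zeros. There are $2^{3j-1}$ such words. Put $h_w=h_{w_{4j}}\circ\dots\circ h_{w_1}$. Let $p_w\in\Gamma_2\subset Q$ be the unique point such that $h_w(p_w)$ lies on $\Gamma_1$, and write $h_w(p_w)=(c,y_w)$. Then $\frac25\le5^jy_w\le\frac35$.

The orbit of $p_w$ follows $h_w$ in $Q$, passes to $Q'$, follows $h_w^{-1}$, and returns to $p_w$. So $p_w\in\Fix f^n$ with $n=8j+2$, and
\[
 df^n_{p_w}=\begin{pmatrix}1&1\\0&1\end{pmatrix}
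 \begin{pmatrix}1&0\\u_w&1\end{pmatrix},\qquad
 u_w=5^{8j}y_w^7\in\bigl[(2/5)^75^j,\ 5^j\bigr].
\]
The trace is $2+u_w$. Hence the positive exponent of $p_w$ tends to $\frac18\log5$, and $p_w$ is $\chi$-hyperbolic for $\chi=\frac19\log5$ and large $j$. Also $|\det(I-df^n_{p_w})|=u_w$, so
\begin{equation}\label{eq:diverge}
 \sum_w\frac1{|\det(I-df^n_{p_w})|}\ge\frac12\Bigl(\frac85\Bigr)^j .
\end{equation}

\medskip\noindent\emph{The limit measure.}
As $j\to\infty$, the measures $\nu_{p_w}$ accumulate on the compact set $\mathcal H$ of invariant probabilities of the two affine horseshoes. Each element of $\mathcal H$ has exponents $\pm\log5$ and entropy at most $\log2$. By (S1), it does not belong to $\cS(f)$. Suppose that the conclusion failed for some neighborhood of every $\mu\in\mathcal H$. Finitely many of these neighborhoods would contain all the $\nu_{p_w}$ with $j$ large, contradicting \eqref{eq:diverge}.
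\end{proof}

\subsection{The standard map}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
We have $\lambda_0=\lambda_2=0$ and $L\le\log(2\pi a+3)$. The fixed point $(0,0)$ gives $\lambda_1\ge\log(2\pi a)$. So Theorem~\ref{thm:C} applies with $k=1$, $\gamma=\lambda_1$, and
\[
 s_0=(1-10^{-5}+o(1))\log a\qquad(a\to\infty).
\]
For large $a$, the interval in the statement lies above $s_0$. It therefore contains only finitely many entropies of elements of $\cS(f_a)$. Let $s$ avoid these values.

By Pesin's theorem \cite{Pesin}, the set $\{\chi_1>s\}$ is, modulo zero, a countable union of ergodic components of positive area. The normalized area on each of them is an element of $\cS(f_a)$ with entropy larger than $s$. Conversely, every $\mu\in\cS(f_a)$ satisfies $h_\mu=\chi_1=-\chi_2$. A hyperbolic measure that satisfies the entropy formula for both the map and its inverse is absolutely continuous \cite{Led,LY}. Hence the elements of $\cS(f_a)$ with entropy larger than $s$ are exactly the normalized areas on these components. Theorem~\ref{thm:C} gives their finiteness and the limit.

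Finally, \cite{Sl} provides a constant $C$ such that, for all large $a$ and all $c\in(0,1)$,
\[
 \Leb\{\chi_1<c\log(2\pi a+4)\}\le\frac C{(1-c)\log(2\pi a+4)} .
\]
Taking $c=1-10^{-7}$ gives the estimate on the area.
\end{proof}

\end{document}
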